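\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Amod}{A\text{-}\mathrm{mod}}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\mm}{\mathtt{m}}

\begin{document}
\title[Selfadjoint square roots]{On selfadjoint square roots and the Krull--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agerholm and Mazorchuk which
classifies selfadjoint square roots of a sum of identity functors on the
module category of a finite dimensional algebra. The proof amounts to
counting indecomposable direct summands. We also give a short proof of
their classification of selfadjoint idempotent functors.
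\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In categorification, linear operators are replaced by functors and
relations between operators by isomorphisms of functors. This raises the
question of which functors satisfy a given relation. Agerholm and Mazorchuk
\cite{AM} studied it for one selfadjoint endofunctor $\F$ of $\Amod$, where
$A$ is a finite dimensional algebra over an algebraically closed field.
Their main result, \cite[Theorem~7]{AM}, says that if $\F\circ\F$ is a
direct sum of $\kk$ copies of the identity functor, then $\kk=\mm^2$ for
an integer $\mm$, and $\F$ is a direct sum of $\mm$ copies of an
involution, which is unique up to isomorphism.

The proof in \cite[Section~3]{AM}, the only one known to us, goes through
six lemmas. It finds a normal form for the matrix of $\F$ on the
Grothendieck group, shows that $\F$ preserves semisimple modules, and
settles the case of a semisimple algebra. It then computes the
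endomorphism algebra of $\F$ modulo its radical in terms of the center of
$A$, and decomposes $\F$ by lifting idempotents.

Here we avoid these steps by letting $\F$ act on functors instead of
modules. We show that a selfadjoint square root of $\kk$ copies of the
identity, acting on any Krull--Schmidt category, sends \emph{every} object
to a direct sum of $\sqrt{\kk}$ isomorphic objects. The operation
$\G\mapsto\F\circ\G$ is such a square root, and it sends the identity
functor to $\F$. This yields both parts of the theorem at once.

Several ingredients have precedents. Our count of summands is modeled on
the count which Agerholm and Mazorchuk make for simple modules when proving
\cite[Theorem~7(i)]{AM}. In terms of bimodules, $\G\mapsto\F\circ\G$ is an
instance of their external tensor product, see \cite[Section~4]{AM}. To
extend the count from simple to indecomposable objects we use the radical
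of a category, see \cite{Ke,Kr}. Proving that a functor preserves the
radical is a familiar technique: see \cite[Proposition~5.6]{Sm} for the
induction and restriction functors of \cite{RR}, and the proof of
\cite[Proposition~22]{MZ} for actions of a monoidal category. Our proof
relies only on the theorems of Krull--Schmidt and Eilenberg--Watts, and on
no result from \cite{AM}.

Section~\ref{s2} recalls textbook material. The theorem is stated and
proved in Section~\ref{s3}. Section~\ref{s4}, which is independent of the
rest, deals with the classification of selfadjoint idempotents from
\cite{AM}.

\section{Multiplicities and radical morphisms}\label{s2}

Throughout, $\Bbbk$ is an algebraically closed field, $A$ is a nonzero
finite dimensional unital $\Bbbk$-algebra (not necessarily basic), and
$\Amod$ is the category of finite dimensional left $A$-modules. Categories
and functors are additive and $\Bbbk$-linear. We write $\ID$ for the
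identity functor, and $\kk X$ for the direct sum of $\kk$ copies of an
object, morphism or functor $X$. An endofunctor is \emph{selfadjoint} if
it is left adjoint to itself. Such an endofunctor of $\Amod$ has adjoints
on both sides and so is exact.

By a \emph{Krull--Schmidt category} we mean a nonzero category with finite
dimensional morphism spaces in which every object is a finite direct sum of
objects with local endomorphism algebras. The category of finite
dimensional modules over a nonzero finite dimensional algebra is an
example. By the Krull--Schmidt theorem, the summands are unique up to
isomorphism and order, see \cite[Theorem~4.2]{Kr}. Thus an object $M$ is
determined by the multiplicities $(M:X)$ with which the indecomposable
objects $X$ occur in it as direct summands. In particular,
\begin{equation}\label{cancel}
\mathtt{n}M\cong\mathtt{n}N\ \text{ for some }\ \mathtt{n}\geq 1
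\quad\Longrightarrow\quad M\cong N.
\end{equation}

Let $\mathcal{E}$ be the category of right exact endofunctors of $\Amod$
and natural transformations. The Eilenberg--Watts theorem states that
$V\mapsto V\otimes_A{}_-$ is an equivalence from the category of finite
dimensional $A\otimes_{\Bbbk}A^{\mathrm{op}}$-modules to $\mathcal{E}$, see
\cite{Wa} and \cite[Section~1.8]{EGNO}. Hence $\mathcal{E}$ is a
Krull--Schmidt category.

A morphism $f$ in a Krull--Schmidt category is \emph{radical} if there is
no factorization $\mathrm{id}_Z=vfu$ with $Z\neq 0$. Clearly, a composition
of morphisms is radical as soon as one of its factors is. The next lemma is
standard, and we include the proof for completeness.

\begin{lemma}\label{lem1}
\begin{enumerate}[(i)]
\item\label{lem1.1} If $f$ is radical, then so is $\kk f$.
\item\label{lem1.2} Let $X$ be indecomposable. In each of $\Hom(X,M)$ and
$\Hom(M,X)$, the radical morphisms form a subspace of codimension $(M:X)$.
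\end{enumerate}
\end{lemma}

\begin{proof}
Write a morphism $f$ as a matrix $(f_{ij})$ of morphisms between
indecomposable objects. We claim that $f$ is radical if and only if no
$f_{ij}$ is invertible. An invertible entry obviously gives a factorization
of a nonzero identity through $f$. Conversely, let $\mathrm{id}_Z=vfu$ with
$Z\neq0$. Passing to a summand, we may take $Z$ indecomposable. As
$\mathrm{End}(Z)$ is local, some term of
$\mathrm{id}_Z=\sum_{i,j}v_if_{ij}u_j$ is invertible. For this term, $u_j$
is a split monomorphism and $v_i$ a split epimorphism between
indecomposable objects. So both are invertible, and hence so is $f_{ij}$.

The claim gives \eqref{lem1.1}. It also reduces \eqref{lem1.2} to the case
of indecomposable $M$. If $M\not\cong X$, then no morphism between them is
invertible. If $M=X$, the noninvertible morphisms form the maximal ideal of
$\mathrm{End}(X)$, which has codimension one because $\Bbbk$ is
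algebraically closed.
\end{proof}

\section{Square roots of sums of identity functors}\label{s3}

Fix an integer $\kk\geq 1$. The subject of this section is the relation
\begin{equation}\label{root}
\F\circ\F\cong\kk\ID.
\end{equation}

\begin{theorem}[{\cite[Theorem~7]{AM}}]\label{thm2}
\begin{enumerate}[(i)]
\item\label{thm2.1} Relation \eqref{root} has a selfadjoint solution on
$\Amod$ if and only if $\kk=\mm^2$ for a positive integer $\mm$.
\item\label{thm2.2} In that case, $\F'\mapsto\mm\F'$ induces a bijection
from the isomorphism classes of selfadjoint endofunctors $\F'$ of $\Amod$
with $\F'\circ\F'\cong\ID$ to the isomorphism classes of selfadjoint
solutions of \eqref{root}.
\end{enumerate}
\end{theorem}

In the following two lemmas, $\Phi$ is a selfadjoint endofunctor of a
Krull--Schmidt category such that $\Phi^2\cong\kk\ID$. Note that $Z\neq 0$
implies $\Phi Z\neq 0$, since $\Phi^2Z\cong\kk Z$.

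\begin{lemma}\label{lem3}
For indecomposable $X$ and $Y$ we have $(\Phi X:Y)=(\Phi Y:X)$.
\end{lemma}

\begin{proof}
We first show that $\Phi$ preserves radical morphisms. Let $f$ be radical.
By naturality, $\Phi^2(f)$ equals $\kk f$ up to composition with
isomorphisms, so it is radical by Lemma~\ref{lem1}\eqref{lem1.1}. If
$\mathrm{id}_Z$ factors through $\Phi(f)$, then $\mathrm{id}_{\Phi Z}$
factors through $\Phi^2(f)$. This forces $\Phi Z=0$ and thus $Z=0$.
Therefore $\Phi(f)$ is radical.

Let $\eta:\ID\to\Phi^2$ and $\varepsilon:\Phi^2\to\ID$ be the unit and the
counit of the adjunction. They give mutually inverse linear maps
\begin{displaymath}
\Hom(\Phi X,Y)\rightleftarrows\Hom(X,\Phi Y),\qquad
f\mapsto\Phi(f)\,\eta_X,\quad g\mapsto\varepsilon_Y\,\Phi(g).
\end{displaymath}
By the first paragraph, both maps preserve radical morphisms. So the
subspaces of radical morphisms on the two sides have the same codimension,
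and Lemma~\ref{lem1}\eqref{lem1.2} applies.
\end{proof}

\begin{lemma}\label{lem4}
We have $\kk=\mm^2$ for a positive integer $\mm$, and for every object $M$
there is an object $N$ such that $\Phi M\cong\mm N$.
\end{lemma}

\begin{proof}
Let $X$ be indecomposable. Choose an indecomposable summand $Y$ of
$\Phi X$, and set $\mm:=(\Phi X:Y)=(\Phi Y:X)\geq 1$, using
Lemma~\ref{lem3}. Since $\Phi Y$ is a summand of $\Phi^2X\cong\kk X$, it is
a sum of copies of $X$, so $\Phi Y\cong\mm X$. In particular, $X$ is a
summand of $\Phi Y$, and the same argument gives $\Phi X\cong\mm Y$. Hence
$\kk X\cong\Phi^2X\cong\mm^2X$, that is, $\kk=\mm^2$. Thus $\mm$ does not
depend on $X$, and the claim for arbitrary $M$ follows by additivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\F$ be a selfadjoint solution of \eqref{root}. As $\F$ is exact,
$\Phi(\G):=\F\circ\G$ defines an endofunctor of $\mathcal{E}$. Horizontal
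composition with $\mathrm{id}_{\G}$ turns the unit and the counit for $\F$,
and the isomorphism \eqref{root}, into morphisms which are natural in $\G$.
The triangle identities are inherited from those for $\F$. So $\Phi$ is
selfadjoint and $\Phi^2\cong\kk\ID$.

Lemma~\ref{lem4}, applied to the object $\ID$ of $\mathcal{E}$, now gives
\begin{displaymath}
\kk=\mm^2\qquad\text{and}\qquad\F=\Phi(\ID)\cong\mm\F'
\quad\text{for some }\F'\in\mathcal{E}.
\end{displaymath}
By \eqref{cancel}, such an $\F'$ is unique up to isomorphism. From
$\mm^2(\F'\circ\F')\cong\F\circ\F\cong\mm^2\ID$ and \eqref{cancel} we get
$\F'\circ\F'\cong\ID$. Being its own quasi-inverse, $\F'$ is selfadjoint.

Conversely, let $\kk=\mm^2$ and let $\F'$ be selfadjoint with
$\F'\circ\F'\cong\ID$, for instance $\F'=\ID$. Then $\F'\in\mathcal{E}$,
and $\mm\F'$ is a selfadjoint solution of \eqref{root}. This proves
\eqref{thm2.1} and \eqref{thm2.2}.
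\end{proof}

The assumption on $\Bbbk$ entered only in the last line of the proof of
Lemma~\ref{lem1}. It cannot be dropped.

\begin{example}\label{ex5}
{\rm
Consider the $\mathbb{R}$-algebra $\mathbb{R}\oplus\mathbb{H}$, where
$\mathbb{H}$ denotes the quaternions. Its modules are pairs $(U,W)$ of a
real vector space and an $\mathbb{H}$-module. Put
$\F(U,W):=({}_{\mathbb{R}}W,\mathbb{H}\otimes_{\mathbb{R}}U)$. Restriction
and induction for $\mathbb{R}\subset\mathbb{H}$ are biadjoint, so $\F$ is
selfadjoint. Since
$\mathbb{H}\otimes_{\mathbb{R}}\mathbb{H}^{\mathrm{op}}\cong
\mathrm{Mat}_{4\times4}(\mathbb{R})$, we have
$\mathbb{H}\otimes_{\mathbb{R}}\mathbb{H}\cong4\mathbb{H}$ as bimodules,
and hence $\F\circ\F\cong4\ID$. However,
$\F(\mathbb{R},0)=(0,\mathbb{H})$ is simple, so $\F$ is not of the form
$2\F'$.
}
\end{example}

\section{Idempotent functors}\label{s4}

The relation $\F\circ\F\cong\F$ can also be solved directly from the
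adjunction morphisms.

\begin{theorem}[{\cite[Theorem~16]{AM}}]\label{thm6}
Let $\F$ be a selfadjoint endofunctor of $\Amod$ with $\F\circ\F\cong\F$.
Then, for some central idempotent $e\in A$, the functor $\F$ is isomorphic
to the projection $M\mapsto eM$ associated with $A=eA\oplus(1-e)A$.
\end{theorem}

\begin{proof}
Let $\eta:\ID\to\F^2$ and $\varepsilon:\F^2\to\ID$ be the unit and the
counit, and set $\theta:=\eta\varepsilon:\F^2\to\F^2$. Let $M\in\Amod$. By
the triangle identities, $\F(\eta_M):\F M\to\F^3M$ is injective and
$\F(\varepsilon_M):\F^3M\to\F M$ is surjective. As $\dim\F^3M=\dim\F M$,
both are bijective, and so is $\F(\theta_M)$. Since $\F$ is exact, it
annihilates the kernel $K\subset\F^2M$ of $\theta_M$. Then
\begin{displaymath}
\Hom_A(K,\F^2M)\cong\Hom_A(\F K,\F M)=0,
\end{displaymath}
so $K=0$. Thus $\theta_M$ is an injective endomorphism of a finite
dimensional module, and $\theta$ is invertible.

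Consequently, $\varepsilon\theta^{-1}\eta$ is an idempotent endomorphism of
$\ID$ whose image is isomorphic to $\F^2\cong\F$. Every endomorphism of
$\ID$ is multiplication by a unique central element of $A$, and this
element is the required $e$.
\end{proof}

\end{document}
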